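\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\op{D}^{\op{b}}(\op{coh}#1)}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\RHom}{\op{RHom}}
\newcommand{\REnd}{\op{REnd}}
\newcommand{\Perf}{\op{Perf}}
\newcommand{\cone}{\op{Cone}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
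\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\numberwithin{equation}{section}

\title[Exoflops with one matrix factorization]{Toric Exoflops with One Matrix Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelly and Malter showed that certain Calabi--Yau complete intersections in toric stacks have crepant categorical resolutions by complete intersections of Batyrev--Borisov type. We give a short proof. By Serre duality, it is enough to move one generator while keeping its endomorphism algebra. We do so by repeatedly truncating a graded module and taking a free resolution. The proof uses no equivalence of factorization categories and no extension of triangulations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
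\tableofcontents

\section{Introduction}

Aspinwall's exoflop \cite{Asp} resolves the derived category of a singular variety by modifying its gauged Landau--Ginzburg (LG) model. Kelly and Malter \cite{KM} turned it into a general theorem on Calabi--Yau complete intersections in toric stacks. This note gives a simpler proof of their theorem, under weaker hypotheses.

The LG model of $\{f_1=\dots=f_r=0\}$ is the function $W=\sum u_if_i$ on the total space of a vector bundle. An exoflop enlarges this space and then flops it. The method was applied to hypersurfaces in \cite{FK19,DFK} and to particular complete intersections in \cite{Asp,Mal}. Favero and Kelly \cite{FK18} explained why the enlargement can give a crepant categorical resolution. Related later work includes \cite{Cro,ACG}, but we know of no proof of the general theorem besides the original one.

That proof compares whole categories, and it rests on four substantial results:
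\begin{enumerate}
\item the equivalence between the derived category of a complete intersection and the factorization category of its LG model \cite{Orl,Isik,Shi,Hir};
\item the description of perfect complexes under this equivalence, and the resulting adjunctions \cite[\S3]{FK18};
\item an extension theorem for regular triangulations, which makes the enlarged space a GIT quotient \cite[\S4.1]{KM};
\item the comparison of factorization categories under variation of GIT \cite{BFK,HL}, in the form of \cite[Theorem 5.8]{FK18}.
\end{enumerate}
We use none of the four. Besides textbook material, we need only the general facts on Morita theory and duality recalled in \S\ref{subsec:facts}.

\subsection{How the proof works}

We keep the geometry of the exoflop, but follow a single object through it. Two observations make this possible.

First, suppose that $\cZ$ and $\cZ'$ are Calabi--Yau of the same dimension, that $\cZ'$ is smooth, and that $T$ generates $\Perf\cZ$. Then any object of $\dbcoh{\cZ'}$ with the same dg endomorphism algebra as $T$ already gives a crepant categorical resolution (Proposition~\ref{one object}). So no intermediate functor has to be essentially surjective, and no intermediate category has to be defined.

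Second, a matrix factorization keeps its endomorphisms across a GIT wall if the weights of its generators lie in a short interval, or window. To compare categories, one fixes a window and must move every object into it. With only one object, we may choose the window afterwards. If it lies above the weights of all the generators, a single truncation reaches it (Lemma~\ref{truncation}).

The argument is summarized below. Here $E$ is a sum of Koszul factorizations, the sets in the right column are open in one affine space, and $\dagger$ means ``reduce modulo the equations and dualize''.
\[
\begin{tikzcd}[column sep=large]
T\text{ on }\cZ & E\text{ on }U \arrow[l,"\dagger"'] \arrow[d,"\text{enlarge}"]\\
 & E\text{ on }U(\theta) \arrow[d,"\text{truncate and resolve at each wall}"]\\
T'\text{ on }\cZ' & E'\text{ on }U' \arrow[l,"\dagger"']
\end{tikzcd}
\]
The vertical arrows preserve the endomorphism algebra, and the horizontal arrows replace it by its opposite. The shortcut depends on the Calabi--Yau condition, so it does not recover the auxiliary results of \cite[\S\S3--4]{KM} outside that case.

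\subsection{Precise results}\label{subsec:precise}

We work over an algebraically closed field $\C$ of characteristic zero. Fix a lattice $N$ with dual $M$, and a projective simplicial fan $\Sigma$ in $N_\R$ with primitive ray generators $v_\rho$. Its Cox stack is $\cX_\Sigma=[U_\Sigma/H_\Sigma]$, where $U_\Sigma\subseteq\A^{\Sigma(1)}$ is the Cox open set and $H_\Sigma=\Hom(\op{Cl}X_\Sigma,\Gm)$. Fix Weil divisors $D_i=\sum_\rho a_{i\rho}D_\rho$, for $1\le i\le r$, with $\sum_ia_{i\rho}=1$ for every $\rho$. Fix sections
\[
f_i=\sum_{m\in\Xi_i}c_{i,m}\prod_\rho x_\rho^{\langle m,v_\rho\rangle+a_{i\rho}}\quad\text{of }\cO(D_i),\qquad \Xi_i\subseteq M,\quad c_{i,m}\ne0,
\]
whose common zero locus $\cZ\subseteq\cX_\Sigma$ has codimension $r$. We call such a stack $\cZ$ a \newterm{CICY}.

Put $\bar N=N\oplus\bigoplus_{i=1}^r\Z e_i$, with dual $\bar M$. Let $A$ be the list of the vectors $v_\rho+\sum_ia_{i\rho}e_i$ and $e_1,\dots,e_r$. These generate the rays of the total space of $\bigoplus\cO(-D_i)$. Set
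\[
\m=\sum_ie_i^*,\qquad \n=\sum_ie_i,\qquad \sigma_W=\cone(m+e_i^*\mid 1\le i\le r,\ m\in\Xi_i).
\]
Any finite list $B$ of lattice points in $\sigma_W^\vee$ gives a polynomial
\[
W_B=\sum_i\sum_{m\in\Xi_i}c_{i,m}\prod_{b\in B}z_b^{\langle m+e_i^*,\,b\rangle}.
\]
For example, $W_A=\sum u_if_i$, where $u_i=z_{e_i}$.

\begin{assumptionA}
We are given a decomposition $\bar N=N'\oplus\bigoplus_{i=1}^r\Z e_i'$ with $\sum e_i'=\n$, a projective simplicial fan $\Sigma'$ in $N'_\R$, and nef torus-invariant Weil divisors $D_1',\dots,D_r'$ on $X_{\Sigma'}$. The list $A'$, formed from these data in the same way as $A$, satisfies
\[
\langle\m,b\rangle=1\ \text{ for all }b\in A',\qquad A\subseteq\cone(A')\subseteq\sigma_W^\vee .
\]
\end{assumptionA}

This follows from \cite[Assumption 5.1]{KM}, read with a simplicial fan as the proof there requires. Indeed, the $D_i'$ are nef when the fan of $\bigoplus\cO(-D_i')$ has convex support.

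Since $\langle m+e_i^*,\n\rangle=1$, the polynomial $W_{A'}$ is linear in the variables $u_i'=z_{e_i'}$. Write $W_{A'}=\sum u_i'f_i'$, and let $\cZ'\subseteq\cX_{\Sigma'}$ be the zero locus of the $f_i'$. After changing $D_1'$ by a principal divisor, we may take $N'\subseteq\m^\perp$. Then $\sum D_i'=-K$, so $\cZ'$ is a CICY if it has codimension $r$. In that case $\dim\cZ'=\dim\cZ$.

By an \newterm{orbifold} we mean a smooth Deligne--Mumford stack with trivial generic stabilizers.

\begin{theorem}[Corollary~\ref{general}]\label{thm:general}
Under Assumption~A, let $\cZ'$ be smooth of codimension $r$.
\begin{itemize}
\item[(i)] There are functors
\[
F:\dbcoh{\cZ'}\to\dbcoh{\cZ},\qquad G:\Perf\cZ\to\dbcoh{\cZ'}
\]
that form a crepant categorical resolution.
\item[(ii)] They are equivalences if $\cZ$ and $\cZ'$ are connected orbifolds. More generally, this holds if $\cZ$ is smooth and $\cZ'$ is an orbifold with no more connected components than $\cZ$.
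\end{itemize}
\end{theorem}

This gives \cite[Theorem 1.1]{KM} in its precise form \cite[Corollary 5.2]{KM}. A hypothesis beyond smoothness is needed in (ii); see \S\ref{subsec:gerbe}.

A full-dimensional cone is \newterm{Gorenstein} if it is generated by lattice points on which some integral linear form equals $1$. It is \newterm{reflexive Gorenstein of index $r$} if its dual is also Gorenstein and the two forms pair to $r$. Put $P_i=\op{Conv}(\Xi_i)$, and let $Z^\circ$ be the intersection of $\cZ$ with the dense torus. The main theorem of Kelly and Malter \cite[Theorem 1.2, Corollary 5.7]{KM} is contained in the following.

\begin{theorem}[Corollary~\ref{main}]\label{thm:main}
Let $\sigma_W$ be reflexive Gorenstein of index $r$, and let the $c_{i,m}$ be generic. Then $P=P_1+\dots+P_r$ is reflexive. Let $\Sigma'$ be any projective simplicial refinement of its normal fan whose ray generators lie on the boundary of the polar polytope $P^\circ$. Then the closure $\cZ'$ of $Z^\circ$ in $\cX_{\Sigma'}$ is a smooth CICY, and there is a crepant categorical resolution
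\[
F:\dbcoh{\cZ'}\to\dbcoh{\cZ},\qquad G:\Perf\cZ\to\dbcoh{\cZ'}.
\]
When $\cZ$ is smooth, $F$ and $G$ are equivalences.
\end{theorem}

As in \cite{KM}, the ambient stack $\cX_{\Sigma'}$ is a crepant simplicial model of a Gorenstein toric Fano variety. Kelly and Malter also assume that $\sigma_W^\vee$ is completely split. This makes the $P_i$ a nef partition up to translation \cite{BN}, so that $\cZ'$ has a Batyrev--Borisov mirror \cite{BB}, but our proof does not need it. Nor do we need $X_\Sigma$ to be Fano, the $\Xi_i$ to be saturated, or $\cZ$ to have positive dimension.

\subsection*{Attribution}
The theorems and the choice of spaces are due to Kelly and Malter, building on \cite{Asp,FK18}. The use of objects supported on the zero section comes from \cite{FK18}. The complex $E^\dagger$ and the inductive construction in Lemma~\ref{truncation} go back to Shamash \cite{Sha} and Eisenbud \cite{Eis}, and Segal \cite{Seg} used such an induction for windows. Proposition~\ref{shamash} is a direct proof of the full faithfulness in (1) above. Lemma~\ref{window} is the easy half of the grade restriction rule of \cite{HHP}, proved as in \cite[Lemma 3.4]{Seg}. Truncation by weight also underlies \cite{BFK,HL,Yeu}. The link between trivial Serre functors and crepancy appears in \cite[Lemma 3.1]{BKR}, and the indecomposability argument is Bridgeland's \cite{Bri}. Our contribution is the reduction to one object and the short proof that it allows.

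\section{Background on categorical resolutions}

This section reduces both theorems to the construction of one object.

\subsection{Morita theory and duality}\label{subsec:facts}

For a CICY $\cZ$ of dimension $d$, let $\op{D}(\cZ)$ be the unbounded derived category of quasi-coherent sheaves. Cohomology is computed by a finite \v{C}ech complex, so perfect complexes are compact. Between dg algebras, $\simeq$ denotes a zigzag of quasi-isomorphisms. We use two general facts.

\begin{itemize}
\item[(K)] \emph{Keller's theorem} \cite[\S\S4--6]{Kel}. Let $T\in\op{D}(\cZ)$ be compact, and let $\Lambda\simeq\REnd(T)$. There is a fully faithful exact functor $\op{D}(\Lambda)\to\op{D}(\cZ)$ that sends $\Lambda$ to $T$ and has a right adjoint. If $\RHom(T,-)$ kills no nonzero object, then this functor is an equivalence, and $T$ generates the compact objects as a thick subcategory.
\item[(S)] \emph{Serre duality} \cite{Nir}, \cite[Appendix B]{BS}. For $\cP\in\Perf\cZ$ and $\cQ\in\dbcoh{\cZ}$, the space $\bigoplus_k\Hom(\cP,\cQ[k])$ is finite-dimensional, and there is a natural isomorphism
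\[
\Hom(\cQ,\cP)\cong\Hom(\cP,\cQ[d])^*.
\]
Here we have used that $\omega_\cZ\cong\cO_\cZ$, by adjunction.
\end{itemize}

\begin{definition}
Let $\cZ'$ be a smooth CICY. Exact functors $F:\dbcoh{\cZ'}\to\dbcoh{\cZ}$ and $G:\Perf\cZ\to\dbcoh{\cZ'}$ form a \newterm{crepant categorical resolution} if $G$ is both left and right adjoint to $F$, and the unit $\op{Id}\to FG$ is an isomorphism on $\Perf\cZ$.
\end{definition}

This is \cite[Definition 2.6]{KM}, after \cite{Kuz,FK18}. That definition also asks the resolving category to be homologically smooth and proper. This holds for the derived category of any smooth proper Deligne--Mumford stack over $\C$ \cite{BLS}.

\subsection{One object yielding a categorical resolution}

\begin{lemma}\label{generator}
On a CICY $\cZ$ there is a finite sum $T$ of line bundles $\cO(D)|_\cZ$ with the following properties, for all $\cQ\in\op{D}(\cZ)$. If $\RHom(T,\cQ)=0$, then $\cQ=0$. If $\RHom(T,\cQ)$ has finite-dimensional total cohomology, then $\cQ\in\dbcoh{\cZ}$.
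\end{lemma}

\begin{proof}
The diagonal $\Delta$ of $\cX_\Sigma$ is finite, so $\Delta_*\cO$ comes from a finitely generated graded module over a polynomial ring. By Hilbert's syzygy theorem, it has a finite resolution by finite sums of line bundles $\cL\boxtimes\cL'$. Hence the pushforward of $\cQ$ to $\cX_\Sigma$ is built by finitely many cones from the objects $R\Gamma(\cZ,\cQ\otimes\cL)\otimes_\C\cL'$. Let $T$ be the sum of the $\cL^{-1}|_\cZ$.
\end{proof}

\begin{proposition}\label{one object}
Let $\cZ$ and $\cZ'$ be CICYs of dimension $d$, with $\cZ'$ smooth, and let $T$ be as in Lemma~\ref{generator}. Suppose that $\REnd(T)\simeq\REnd(T')$ for some $T'\in\dbcoh{\cZ'}$. Then conclusions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:general} hold.
\end{proposition}

\begin{proof}
(i) The object $T'$ is perfect, since $\cZ'$ is smooth. By (K), there is a fully faithful functor $G:\op{D}(\cZ)\to\op{D}(\cZ')$ with $GT=T'$. It preserves perfect complexes and has a right adjoint $F$. Full faithfulness says that $\op{Id}\to FG$ is an isomorphism. For $\cQ\in\dbcoh{\cZ'}$, the complex $\RHom(T,F\cQ)=\RHom(T',\cQ)$ has finite-dimensional cohomology, so $F\cQ\in\dbcoh{\cZ}$. For $\cP\in\Perf\cZ$, two applications of (S) give
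\[
\Hom(F\cQ,\cP)\cong\Hom(\cP,F\cQ[d])^*\cong\Hom(G\cP,\cQ[d])^*\cong\Hom(\cQ,G\cP).
\]

(ii) Now $\Perf\cZ=\dbcoh{\cZ}$. The cone of $GF\cQ\to\cQ$ lies in $\ker F$, which is orthogonal on both sides to the image of $G$. Thus there is a completely orthogonal decomposition
\[
\dbcoh{\cZ'}=\ker F\oplus\bigoplus_{C\in\pi_0(\cZ)}G\bigl(\dbcoh{C}\bigr).
\]
Let $C'$ be a component of $\cZ'$, and let $p\in C'$ have trivial stabilizer. The sheaf $\cO_p$ and all line bundles on $C'$ are indecomposable, and each line bundle maps onto $\cO_p$. So they all lie in the same summand. By Lemma~\ref{generator} and (K), that summand contains $\dbcoh{C'}$. Hence at most $|\pi_0(\cZ')|\le|\pi_0(\cZ)|$ summands are nonzero, and $\ker F=0$.
\end{proof}

\section{Matrix factorizations for toric gauged LG models}

From here through Corollary~\ref{general}, Assumption~A is in force and $\cZ'$ has codimension $r$. We place both LG models in one affine space, and then relate matrix factorizations there to complexes on $\cZ$ and $\cZ'$.

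\subsection{A common coordinate ring}

Let $B=A\sqcup A'$, where a vector in both lists is counted twice. Embed $\bar M$ in $\Z^B$ by $\mu\mapsto(\langle\mu,b\rangle)_b$, and put
\[
R=\C[z_b\mid b\in B],\qquad W=W_B,\qquad \Gamma=\Z^B/\bar M.
\]
Give $z_b$ the degree $\gamma_b\in\Gamma$ of the corresponding basis vector. Then $W$ has degree $0$. Since $\m$ maps to $(1,\dots,1)$, we have
\begin{equation}\label{CY}
\sum_{b\in B}\gamma_b=0.
\end{equation}

Write $R=S[u_1,\dots,u_r]$, where $S$ is the polynomial ring in the other variables, and set
\[
V=U_\Sigma\times\Gm^{A'}\subseteq\op{Spec}S,\qquad U=V\times\A^r\subseteq\A^B.
\]
There is an exact sequence $0\to\Z^{A'}\to\Gamma\to\op{Cl}X_\Sigma\to0$. So $H=\Hom(\Gamma,\Gm)$ acts transitively on $\Gm^{A'}$ with stabilizer $H_\Sigma$, and setting the variables of $A'$ equal to $1$ identifies $[V/H]$ with $\cX_\Sigma$. The coefficient of $u_i$ in $W$ is thereby identified with $f_i$, and we give it the same name. Thus $W=\sum u_if_i$. Graded modules over $\bar S=S/(f_1,\dots,f_r)$ define sheaves on $\cZ$, and the $\Gamma$-shifts of $\bar S$ give all the $\cO(D)|_\cZ$.

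We give $R$ a second, \newterm{cohomological} grading, in which $S$ has degree $0$ and each $u_i$ has degree $2$. For graded modules, $\Hom$ denotes the span of the homogeneous maps. A \newterm{chart} is an open set $D(g)=\{g\neq0\}$ with $g$ a monomial.

\begin{definition}
A \newterm{matrix factorization} is a free $(\Gamma\times\Z)$-graded $R$-module $E$ of finite rank, with an endomorphism $\partial$ of degree $(0,1)$ such that $\partial^2=W$. The graded commutator with $\partial$ makes $\End_R(E)$ a dg algebra. For a union of charts $O\subseteq\A^B$, put
\[
\Lambda_O(E)=R\Gamma(O,\End_R(E))_0 .
\]
This is the part of $\Gamma$-degree $0$ in the total \v{C}ech complex of a finite ordered cover by charts. It is a dg algebra under the cup product.
\end{definition}

Passing to a subcover is a quasi-isomorphism, so $\Lambda_O(E)$ does not depend on the cover up to $\simeq$. Only finitely many \v{C}ech degrees occur. So a quasi-isomorphism may be checked either chart by chart, or on \v{C}ech cohomology before $\partial$ is taken into account.

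\begin{remark}\label{triangular}
Let $\phi:E_1\to E_2$ be a closed morphism of degree $0$ in a dg category. Suppose that the induced maps $\End(E_1)\to\Hom(E_1,E_2)\leftarrow\End(E_2)$ are quasi-isomorphisms. Then $\End(E_1)\simeq\End(E_2)$. Indeed, the algebra of triangular endomorphisms of the cone of $\phi$ maps onto both with acyclic kernels.
\end{remark}

\subsection{From matrix factorizations to complexes}

Let $E$ be a matrix factorization. Its part $E^k$ of cohomological degree $k$ is a free $S$-module of finite rank, and vanishes for $k\ll0$. Since $W\in(f_1,\dots,f_r)$, the module
\[
E^\dagger=\Hom_S(E,\bar S)
\]
is a bounded above complex of free $\bar S$-modules of finite rank. We regard it as a complex on $\cZ$.

\begin{proposition}\label{shamash}
View $S$ as the $R$-module $R/(u_1,\dots,u_r)$.
\begin{itemize}
\item[(a)] The natural map $\Hom_R(E,S)\to E^\dagger$ is a quasi-isomorphism over $V$. In particular, $E^\dagger\in\dbcoh{\cZ}$.
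\item[(b)] We have $\Lambda_U(E)\simeq\REnd(E^\dagger)^{\mathrm{op}}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Localize at a point of $V$. We may assume that each $f_i$ acts injectively on $S/(f_1,\dots,f_{i-1})$. If all $f_i$ vanish at the point, this holds by the codimension hypothesis. Otherwise, reorder them so that $f_1$ is a unit. Our map is the composite $C_0\to C_1\to\dots\to C_r$, where
\[
C_i=\Hom_S\bigl(E/(u_{i+1},\dots,u_r)E,\ S/(f_1,\dots,f_i)\bigr).
\]
Fix $i$, write $u=u_i$ and $f=f_i$, and let
\[
C=\Hom_S\bigl(E/(u_{i+1},\dots,u_r)E,\ S/(f_1,\dots,f_{i-1})\bigr).
\]
Let $\partial$ act on $C$ by precomposition; signs do not affect the claim. On $C$ we have $\partial^2=uf$, the map $u$ is surjective, and the map $f$ is injective. The map $C_{i-1}\to C_i$ is the natural map $\ker u\to C/fC$.

Suppose that $p\in C$ is a cycle modulo $f$. As $u$ is surjective, $\partial p=ufq$ for some $q$. Applying $\partial$ and cancelling $f$ gives $up=u\,\partial q$. So $p-\partial q$ is a cycle in $\ker u$ with the same class as $p$.

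Suppose next that a cycle $p\in\ker u$ is a boundary modulo $f$. Then $p=\partial q_1+ufq_2=\partial q$, where $q=q_1+\partial q_2$. From $0=\partial p=ufq$ we get $q\in\ker u$. Thus $C_{i-1}\to C_i$ is bijective on cohomology. The last assertion of (a) follows because $C_0$ is bounded.

(b) Work over a chart of $V$. Let $Y$ be a graded $R$-module that is free over $S$ and has an endomorphism of degree $(0,1)$ with square $W$. Consider the map of complexes
\[
\Hom_R(E,Y)\to\Hom_S(E,Y\otimes_S\bar S).
\]
Both sides are exact in $Y$. By (a), the map is a quasi-isomorphism when $Y$ is a shift of $S$ with zero differential. The submodules $E^{\ge k}$ are stable under $\partial$, and $E^{\ge k}/E^{\ge k+1}$ is a finite sum of such shifts. So the map is a quasi-isomorphism for $Y=E/E^{\ge k}$. For $Y=E$ it is, in each degree, the inverse limit of these maps, and both towers are surjective. Hence
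\[
\End_R(E)\to\End_{\bar S}(E\otimes_S\bar S)=\End_{\bar S}(E^\dagger)^{\mathrm{op}}
\]
is a quasi-isomorphism of dg algebras on each chart, compatibly with restriction.

Now take \v{C}ech complexes in $\Gamma$-degree $0$. This commutes with passing to the opposite algebra, up to reversing the order of the cover. On each chart, $E^\dagger$ is a bounded above complex of projective graded modules. So the \v{C}ech algebra of $\End_{\bar S}(E^\dagger)$ is a model for $\REnd(E^\dagger)$, by Remark~\ref{triangular} applied to an injective resolution.
\end{proof}

\begin{remark}\label{regrade}
Exchanging $A$ and $A'$ gives an open set $U'=\Gm^A\times U_{\Sigma'}\times\A^r$, and another cohomological grading in which the $u_i'$ have degree $2$. Since $\sum e_i'=\sum e_i$, the form $k\mapsto\sum k_{e_i'}-\sum k_{e_i}$ on $\Z^B$ vanishes on $\bar M$, and so defines $\ell:\Gamma\to\Z$. The two bigradings differ by the relabelling $(\gamma,j)\mapsto(\gamma,j+2\ell(\gamma))$. This changes neither the notion of a matrix factorization nor the algebras $\Lambda_O(E)$. So Proposition~\ref{shamash} applies equally to $U'$ and $\cZ'$.
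\end{remark}

\section{Variation of GIT by truncation}

We now carry a matrix factorization from one GIT quotient of $\A^B$ to another without changing its endomorphism algebra.

\subsection{Walls and windows}

For $\theta\in\Gamma_\R$, the semistable locus is
\[
U(\theta)=\{z\in\A^B\mid\theta\in\cone(\gamma_b\mid z_b\ne0)\}.
\]
Let $\mathcal J(\theta)$ be the set of those $J\subseteq B$ for which $(\gamma_b)_{b\in J}$ is linearly independent and $\theta$ is a strictly positive combination of it. By Carath\'eodory's theorem, $U(\theta)$ is the union of the charts $D(\prod_{b\in J}z_b)$ with $J\in\mathcal J(\theta)$. A \newterm{wall} is a hyperplane in $\Gamma_\R$ spanned by some of the $\gamma_b$. Away from the walls, $\mathcal J(\theta)$ consists of bases and is locally constant.

Let $\theta_0$ lie on exactly one wall, with equation $\lambda:\Gamma\to\Z$. Take nearby points $\theta_\pm$ with $\pm\lambda(\theta_\pm)>0$, and write $U_0=U(\theta_0)$ and $U_\pm=U(\theta_\pm)$. An element of $\Gamma$-degree $\gamma$ has \newterm{weight} $\lambda(\gamma)$. Let $z_+$, $z_-$ and $z_0$ be the lists of variables of positive, negative and zero weight. Let $\eta$ be the sum of the weights in $z_+$. By \eqref{CY}, we have $\eta>0$, and the weights in $z_-$ sum to $-\eta$.

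\begin{lemma}\label{window}
If the generators of $E$ have weights in an interval $[w,w+\eta)$, then $\Lambda_{U_+}(E)\simeq\Lambda_{U_-}(E)$.
\end{lemma}

\begin{proof}
As $\theta_0$ lies on only one wall, each $J\in\mathcal J(\theta_0)$ is of one of two kinds. Either it is a basis of $\Gamma_\R$, and then it has weights of both signs; or it is a basis of the wall. The set $\mathcal J(\theta_\pm)$ consists of the $J$ of the first kind, together with the sets $J\cup\{b\}$ with $J$ of the second kind and $\pm\lambda(\gamma_b)>0$. It follows that
\[
U_\pm=U_0\setminus\{z_\pm=0\}.
\]
It also follows that $U_0$ is covered by charts $D(g)$ which either lie in $U_+\cap U_-$ or have $g\in\C[z_0]$. Intersections of such charts are again of this form.

For $g\in\C[z_0]$, the only nonzero local cohomology module of $R_g$ along $\{z_+=0\}$ is
\[
\Bigl(\prod z_+\Bigr)^{-1}\C[z_+^{-1},z_-,z_0]_g ,
\]
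and its weights are at most $-\eta$. Likewise, the local cohomology along $\{z_-=0\}$ has weights at least $\eta$. So $H^*(U_0,\cO)\to H^*(U_\pm,\cO)$ is an isomorphism in weights strictly between $-\eta$ and $\eta$. The generators of the free module $\End_R(E)$ have weights in that range. Hence both restriction maps $\Lambda_{U_0}(E)\to\Lambda_{U_\pm}(E)$ are quasi-isomorphisms.
\end{proof}

\subsection{Reaching a window}

\begin{lemma}\label{truncation}
Let $E$ be a matrix factorization, and let the integer $w$ exceed the weights of all its generators. There is a matrix factorization $\tilde E$, with generators of weights in $[w,w+\eta)$, such that $\Lambda_{U_+}(\tilde E)\simeq\Lambda_{U_+}(E)$.
\end{lemma}

\begin{proof}
\emph{Truncate.} Let $Q\subseteq E$ be the submodule generated by the elements of weight at least $w$. It is stable under $\partial$, which preserves weights. A generator of $E$ of weight $w-k$ contributes a summand $I_kR$ to $Q$, where $I_k\subseteq\C[z_+]$ is the ideal spanned by the monomials of weight at least $k$. At each point of $U_+$ some variable in $z_+$ is nonzero, so $Q=E$ over $U_+$.

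The generators in the minimal free resolution of $I_k$ have weight at least $k$. By the Koszul resolution of $\C$, the space
\[
\op{Tor}_j(I_k,\C)=\op{Tor}_{j+1}(\C[z_+]/I_k,\C)
\]
is a subquotient of $(\C[z_+]/I_k)\otimes\bigwedge^{j+1}\langle z_+\rangle$. So these generators also have weight less than $k+\eta$. Since $I_k$ is a monomial ideal, its resolution respects all our gradings. Thus $Q$ has a finite graded free resolution $(Q_\bullet,\delta)$ over $R$ whose generators have weights in $[w,w+\eta)$.

\emph{Lift the differential.} Put $\tilde E=\bigoplus_jQ_j[j]$, so that $\delta$ has degree $(0,1)$. Say that an endomorphism has \newterm{step $k$} if it maps each $Q_j$ to $Q_{j+k}$. Lift $\partial|_Q$ to the resolution and insert the signs $(-1)^j$. This gives a map $\partial_0$ of step $0$ that anticommutes with $\delta$.

Suppose that $k\ge0$, and that $d=\delta+\partial_0+\dots+\partial_k$ satisfies
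\[
d^2-W=c+(\text{terms of step}>k),\qquad c\text{ of step }k.
\]
This holds for $k=0$. As $d$ commutes with $d^2-W$, the map $c$ commutes with $\delta$. The chain map $c$ is null-homotopic: for $k=0$ because it lifts $\partial^2-W=0$, and for $k>0$ because $Q_\bullet$ is exact in positive degrees. So $c=-(\delta\partial_{k+1}+\partial_{k+1}\delta)$ for some $\partial_{k+1}$ of step $k+1$ and degree $(0,1)$, and we continue with $d+\partial_{k+1}$. The resolution is finite, so we end with $d^2=W$. This makes $\tilde E$ a matrix factorization. The augmentation $\epsilon:\tilde E\to Q\subseteq E$ satisfies $\epsilon d=\partial\epsilon$.

\emph{Compare.} On a chart in $U_+$, the augmented complex $Q_\bullet\to E$ is a bounded exact complex of free modules. So it has a contracting homotopy $s$. Regard $E$ as $Q_{-1}$. On the cone of $\epsilon$, the graded commutator of $s$ with the full differential is the identity plus terms of positive step. It is therefore invertible, and the cone is contractible. Thus $\epsilon$ is a homotopy equivalence on every chart in $U_+$, and Remark~\ref{triangular} applies.
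\end{proof}

\begin{corollary}\label{transport}
Let $\Theta$ and $\Theta'$ be nonempty open subsets of $\Gamma_\R$, and let $E$ be a matrix factorization. There are $\theta\in\Theta$, $\theta'\in\Theta'$ and a matrix factorization $E'$ with $\Lambda_{U(\theta)}(E)\simeq\Lambda_{U(\theta')}(E')$.
\end{corollary}

\begin{proof}
For general $\theta$ and $\theta'$, the segment between them crosses finitely many walls, one at a time. At each crossing, choose $\lambda$ to be positive on the side of $\theta$, and apply Lemma~\ref{truncation} and then Lemma~\ref{window}.
\end{proof}

\section{Categorical resolutions for CICYs}

It remains to choose the two ends of the segment. The next lemma takes the place of the extension of triangulations in \cite{KM}.

\begin{lemma}\label{ends}
There are nonempty open sets $\Theta,\Theta'\subseteq\Gamma_\R$ such that
\[
U\subseteq U(\theta)\subseteq U\cup\bigcup_iD(u_i)\quad\text{for }\theta\in\Theta,
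\qquad
U(\theta')=U'\quad\text{for }\theta'\in\Theta'.
\]
\end{lemma}

\begin{proof}
Write $\theta=\sum h_b\gamma_b$. For $\mu\in\bar M_\R$, put $\mu_b=h_b+\langle\mu,b\rangle$. By the definition of $\Gamma$, the set $U(\theta)$ is the union of the charts $D(\prod_{\mu_b>0}z_b)$, taken over those $\mu$ for which all $\mu_b\ge0$. Recall also that, as $m$ runs through the polytope of an ample $\R$-divisor, the sets of rays whose inequalities are tight at $m$ are exactly the ray sets of the cones of the fan \cite[\S\S6.1--6.2]{CLS}.

For $\Theta$, take $h_{e_i}=0$. Choose the other $h_b$ with $b\in A$ to be the coefficients of an ample $\R$-divisor $L$ on $X_\Sigma$. For $\mu=m+\sum t_ie_i^*$, the inequalities indexed by $A$ say that all $t_i\ge0$ and that $m$ lies in the polytope of $L+\sum t_iD_i$. For $t=0$ this is a compact set. Choose the $h_b$ with $b\in A'$ so large that $\mu_b>0$ on it. Then the charts with $t=0$ have union $U$, and a chart with $t_i>0$ lies in $D(u_i)$.

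For $\Theta'$, make the same choices with $A$ and $A'$ exchanged. Each $b\in A$ lies in $\cone(A')$, so $\langle\mu,b\rangle$ is bounded below on the whole polyhedron cut out by $A'$. We may therefore choose $h_b$ so that $\mu_b>0$ on that whole polyhedron. Since the $D_i'$ are nef, $L'+\sum t_iD_i'$ is ample for all $t\ge0$. So every chart lies in $U'$, and those with $t=0$ cover it.

In each case, the allowed $h$ contain an open subset of a space that maps linearly onto $\Gamma_\R$.
\end{proof}

\begin{corollary}\label{general}
Theorem~\ref{thm:general} holds.
\end{corollary}

\begin{proof}
Let $K=R\otimes\bigwedge\langle\xi_1,\dots,\xi_r\rangle$, where $\xi_i$ has degree $(\gamma_{e_i},1)$. Give it the Koszul differential $\partial=\sum_i(f_i\xi_i+u_i\iota_i)$, where $\iota_i$ is the contraction dual to $\xi_i$. Then $\partial^2=W$. The complex $\Hom_R(K,S)$ is the Koszul complex of $f_1,\dots,f_r$, so $K^\dagger\cong\cO_\cZ$ by Proposition~\ref{shamash}(a). Hence some finite sum $E$ of $\Gamma$-shifts of $K$ has $E^\dagger\cong T$, with $T$ as in Lemma~\ref{generator}.

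Take $\theta$, $\theta'$ and $E'$ from Lemma~\ref{ends} and Corollary~\ref{transport}. Since $[\partial,\xi_i]=u_i$, the factorization $E$ is contractible on $D(u_i)$. A cover of $U$ extends to a cover of $U(\theta)$ by adding charts inside the $D(u_i)$, and this adds only acyclic terms to the \v{C}ech complex. So $\Lambda_U(E)\simeq\Lambda_{U(\theta)}(E)$.

Let $T'\in\dbcoh{\cZ'}$ be the complex that Proposition~\ref{shamash} and Remark~\ref{regrade} attach to $E'$. Then
\[
\REnd(T)^{\mathrm{op}}\simeq\Lambda_U(E)\simeq\Lambda_{U(\theta)}(E)\simeq\Lambda_{U'}(E')\simeq\REnd(T')^{\mathrm{op}},
\]
and Proposition~\ref{one object} finishes the proof.
\end{proof}

\subsection{Reflexive Gorenstein cones}

Finally, we check that the data of Theorem~\ref{thm:main} meet the hypotheses of Theorem~\ref{thm:general}.

\begin{lemma}\label{reflexive}
Let $\sigma_W$ be reflexive Gorenstein of index $r$. Then $P$ is reflexive, and fans $\Sigma'$ as in Theorem~\ref{thm:main} exist. For each of them, Assumption~A holds with $N'=N$, $e_i'=e_i$ and $\cone(A')=\sigma_W^\vee$.
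\end{lemma}

\begin{proof}
The Gorenstein form of $\sigma_W$ is $\n$. Let $m_0+\sum k_ie_i^*$ be that of $\sigma_W^\vee$, so that $\sum k_i=r$. This form is at least $1$ on every element of $A\subseteq\sigma_W^\vee$. Evaluating it on the $e_i$ gives $k_i=1$ for all $i$. Evaluating it on the rest of $A$ gives $\langle m_0,v_\rho\rangle\ge0$ for all $\rho$, so $m_0=0$ because $\Sigma$ is complete. Thus the form is $\m$.

It follows that the lattice polytope $P=\{m\in M_\R\mid m+\m\in\sigma_W\}$ is cut out by inequalities $\langle m,v\rangle\ge-1$ with $v\in N$. So it is reflexive. Its normal fan has a projective simplicial refinement with no new rays \cite[Proposition 11.1.7]{CLS}, which is one choice of $\Sigma'$.

For any choice of $\Sigma'$, the functions $\varphi_i(v)=-\min_{m\in P_i}\langle m,v\rangle$ are convex, and they are integral and linear on each cone. So the divisors $D_i'=\sum_{\rho\in\Sigma'(1)}\varphi_i(v_\rho)D_\rho$ are nef. As $\sum\varphi_i=1$ on the boundary of $P^\circ$, the form $\m$ equals $1$ on $A'$. Lastly,
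\[
\cone(A')=\Bigl\{v+\sum t_ie_i\Bigm| t_i\ge\varphi_i(v)\text{ for all }i\Bigr\}=\sigma_W^\vee\supseteq A.\qedhere
\]
\end{proof}

\begin{lemma}\label{bertini}
Suppose that Assumption~A holds with $\cone(A')=\sigma_W^\vee$, and that the $c_{i,m}$ are generic. Then $\cZ'$ is smooth of codimension $r$, and its intersection with the torus is dense in it. In particular, $\cZ'$ is an orbifold.
\end{lemma}

\begin{proof}
The polytope of $D_i'$ is the slice of $\cone(A')^\vee=\sigma_W$ where $\langle-,e_j'\rangle=\delta_{ij}$ for all $j$. So each of its vertices gives a monomial of $f_i'$. Since $D_i'$ is nef, these monomials have no common zero on $U_{\Sigma'}$. Apply Bertini's theorem on $U_{\Sigma'}$ and on each of its coordinate divisors. On each of them, the zero locus of the $f_i'$ is smooth of codimension $r$, or empty. So no component of $\cZ'$ lies in a coordinate divisor.
\end{proof}

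\begin{corollary}\label{main}
Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Use the data of Lemma~\ref{reflexive}. The sections $f_i$ and $f_i'$ come from the same Laurent polynomial. So Lemma~\ref{bertini} shows that $\cZ'$ is the closure of $Z^\circ$, and that it is a CICY and an orbifold. Theorem~\ref{thm:general}(i) gives the resolution.

Suppose that $\cZ$ is smooth. Connected components of a smooth stack are irreducible. As $Z^\circ$ is dense and open in $\cZ'$, and open in $\cZ$, we get $|\pi_0(\cZ')|=|\pi_0(Z^\circ)|\le|\pi_0(\cZ)|$. Theorem~\ref{thm:general}(ii) gives the equivalence.
\end{proof}

\section{Examples and applications}

\subsection{A truncation in Aspinwall's example}

For the nodal quartic surface, the coordinates of \cite[\S6.1]{KM} give
\[
W=u\,(y^2g_4+yx_0g_3+x_0^2g_2),
\]
where $g_k$ is a form of degree $k$ in $x_1,x_2,x_3$. At the wall, $(x_0,x_1,x_2,x_3,u,y)$ have weights $(0,-1,-1,-1,2,1)$, so $\eta=3$. The generators $1$ and $\xi$ of $K$ have weights $0$ and $2$. Truncating at $w=3$ gives
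\[
Q=(u^2,uy,y^3)\oplus(u,y)\,\xi .
\]
Its five generators have weight $3$ or $4$, and its three syzygies have weight $5$. All of these lie in $[3,6)$, as Lemma~\ref{truncation} asserts.

\subsection{Other bundle structures}

The proof of Theorem~\ref{thm:main} used $e_i'=e_i$, while \cite[Corollary 5.7]{KM} allows other splittings of $\n$. The choice does not matter. Let $\cZ'$ and $\cZ''$ be two stacks as in Lemma~\ref{bertini}, for the same generic coefficients. Their cones agree, so either can play the role of $\cZ$ in Theorem~\ref{thm:general}. Give that role to one with at least as many components as the other. Part (ii) then yields
\[
\dbcoh{\cZ'}\cong\dbcoh{\cZ''}.
\]
So the categorical conclusions of Theorem~\ref{thm:main} hold for every splitting. This also recovers the derived equivalence of generic Batyrev--Borisov multiple mirrors, conjectured in \cite{BN} and proved by Favero and Kelly \cite{FK17}.

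\subsection{Smoothness alone does not give an equivalence}\label{subsec:gerbe}

Let $\Sigma$ be the fan of $\mathbb P^2$, with $v_0=(-1,-1)$, $v_1=(1,0)$ and $v_2=(0,1)$. Take $f_1=x_1x_2$ and $f_2=x_0$, and let $D_i$ be the divisor of $f_i$. Let $\Sigma'$ have rays $(-1,-1)$, $(2,-1)$ and $(-1,2)$, with the divisors given by the same formulas. Assumption~A holds, because $v_1$ and $v_2$ lie on the segment from $(2,-1)$ to $(-1,2)$.

Here $\cZ$ consists of two reduced points, while $\cZ'$ consists of two copies of $B\mu_3$. Both are smooth, but their derived categories have two and six indecomposable summands respectively. Multiplying by a smooth plane cubic gives an example of positive dimension. So the hypotheses of Theorem~\ref{thm:general}(ii) cannot be weakened to smoothness of the two stacks.

\end{document}
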